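\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Hk}{\mathcal H_\kappa}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\dH}{\delta_{\rm HLS}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\dv}{{\rm div}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\it $\bullet$ #1}}

\begin{document}

\title{Sharp rates of convergence for the\\ critical mass Keller-Segel equation}
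\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rates of relaxation for solutions of the critical mass Keller-Segel equation with finite fast diffusion entropy. The Log-HLS deficit and the $L^1$ distance to the family of steady states are both $O(t^{-1})$; the best previous rate for this distance was $t^{-1/16}$. We then compute the scale and the center of the nearby steady state from the initial data. As a consequence, the distance to the centered steady states is $O(t^{-1/2})$, and the distance to the limit is $O((\log t)^{-1/2})$. Finally, we show that none of these four rates can be improved.
\end{abstract}

\section{Introduction}

Let $G(x)=-\frac1{2\pi}\log|x|$ denote the Green's function of the plane. The Keller-Segel equation is
\begin{equation}\label{KS}
\partial_t\rho=\dv\,[\nabla\rho-\rho\,\nabla G*\rho]\ ,\qquad \rho(0)=\rho_0\ .
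\end{equation}
We study it for densities, that is, non-negative integrable functions on $\R^2$, of the critical mass $8\pi$. Every such $\rho_0$ generates a unique global mild solution \cite{W}, and this is what the word {\em solution} means below. The steady states are
$$
\sigma_{\mu,a}(x):=\frac{8\mu}{(\mu+|x-a|^2)^2}\ ,\qquad \mu>0,\ a\in\R^2\ .
$$
We write $\sigma_\mu$ for $\sigma_{\mu,0}$, and $\sigma_p$ for $\sigma_{\mu,a}$ when $p=(\mu,a)$.

\begin{defi}[Entropy, dissipation and deficit]
For a density $\rho$ of mass $8\pi$ and $\kappa>0$, set
$$
\Hk[\rho]:=\int\frac{(\sqrt\rho-\sqrt{\sigma_\kappa})^2}{\sqrt{\sigma_\kappa}}\ ,\qquad
\D[\rho]:=8\int|\nabla\rho^{1/4}|^2-\int\rho^{3/2}\ ,
$$
$$
\F[\rho]:=\int\rho\log\rho-\frac12\int\rho\,G*\rho\ ,\qquad \dH[\rho]:=\F[\rho]-\F[\sigma_1]\ .
$$
For $H>0$, let $\B(\kappa,H)$ be the set of densities of mass $8\pi$ with $\Hk[\rho]\le H$ and $\int x\rho=0$.
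\end{defi}

The functionals $\dH$ and $\D$ are non-negative and vanish on the steady states. For $\dH$ this is the logarithmic Hardy-Littlewood-Sobolev (Log-HLS) inequality \cite{Be,CL}. For $\D$ it is the Gagliardo-Nirenberg-Sobolev (GNS) inequality $\pi\|u\|_6^6\le\|\nabla u\|_2^2\|u\|_4^4$ of \cite{DD}, applied to $u=\rho^{1/4}$.

Blanchet, Carlen and Carrillo \cite{BCC} discovered that (\ref{KS}) dissipates $\Hk$ at the rate $\D$. They deduced that $\rho(t)\to\sigma_\kappa$ in $L^1$ when $\rho_0\in\B(\kappa,H)$ and $\F[\rho_0]<\infty$; see also \cite{LNY1}. Carlen and Figalli \cite[Theorem 3.5]{CF} made this quantitative by proving stability estimates for the two inequalities above. They obtained, for every $\e>0$,
\begin{equation}\label{old}
\dH[\rho(t)]\le\frac C{t^{(1-\e)/8}}\ ,\qquad
\inf_{\mu}\|\rho(t)-\sigma_\mu\|_1\le\frac C{t^{(1-\e)/160}}\ ,\qquad
\|\rho(t)-\sigma_\kappa\|_1\le \frac C{\sqrt{\log t}}\ .
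\end{equation}
Both stability estimates have since been brought to quadratic form, by Nguyen \cite{Ng} for the GNS inequality and by Carlen \cite{C} for the Log-HLS inequality. Carlen's theorem gives the rate $t^{-1/16}$ for $\inf_p\|\rho(t)-\sigma_p\|_1$, which is recorded in \cite{BC} as the best available in this setting. We answer the following question:

\medskip
\noindent$\bullet$ {\it What are the true rates for initial data in $\B(\kappa,H)$?}
\medskip

The answer involves the golden ratio $\varphi=(1+\sqrt5)/2$ and the function
\begin{equation}\label{Theta}
\Theta(z):=\frac1{\Gamma(\varphi)}\int_0^z e^{-s}s^{\varphi-1}\Big(1-\frac sz\Big)^{\varphi-1}\dd s\ ,
\end{equation}
which increases from $0$ to $1$ on $(0,\infty)$. Our first result is:

\begin{thm}\label{main}
For all $\kappa,H>0$ there are constants $C$ and $T$, depending only on $\kappa$ and $H$, with the following property. If $\rho$ is a solution with $\rho_0\in\B(\kappa,H)$, then for all $t\ge T$ there are $\mu(t)\in[1/C,C]$ and $a(t)\in\R^2$ such that
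\begin{equation}\label{rate}
\dH[\rho(t)]+\|\rho(t)-\sigma_{\mu(t),a(t)}\|_1\le\frac Ct\ .
\end{equation}
The scale and the center satisfy
\begin{align}
\Big|\mu(t)-\frac1{8\pi\log t}\int_{|x|<\sqrt t}|x|^2\rho_0(x)\dd x\Big|&\le\frac C{\log t}\ ,\label{scale}\\
\Big|a(t)+\frac1{8\pi}\int x\,\Theta\Big(\frac{|x|^2}{4t}\Big)\rho_0(x)\dd x\Big|&\le C\,t^{-1+1/\sqrt5}\ .\label{center}
\end{align}
In particular,
\begin{equation}\label{rate2}
\|\rho(t)-\sigma_{\mu(t)}\|_1\le\frac C{\sqrt t}\qquad{\rm and}\qquad\|\rho(t)-\sigma_\kappa\|_1\le\frac C{\sqrt{\log t}}\ .
\end{equation}
\end{thm}

\begin{remark}
In contrast with (\ref{old}), we do not assume that $\F[\rho_0]$ is finite, and the constants do not depend on it. The weak solutions constructed in \cite{BCC} and used in \cite{CF} are bounded in every $L^q$, $q<\infty$, after any positive time. From that time on they are mild solutions, so (\ref{rate}) and (\ref{rate2}) apply to them as well.
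\end{remark}

Our second result says that all four rates are optimal, both over the class $\B(\kappa,H)$ and for individual solutions. Set
\begin{align*}
d_1(t)&:=t\,\dH[\rho(t)]\ , & d_2(t)&:=t\,\inf_{\mu,a}\|\rho(t)-\sigma_{\mu,a}\|_1\ ,\\
d_3(t)&:=\sqrt t\,\inf_\mu\|\rho(t)-\sigma_\mu\|_1\ , & d_4(t)&:=\sqrt{\log t}\,\|\rho(t)-\sigma_\kappa\|_1\ .
\end{align*}

\begin{thm}\label{sharp}
Let $\kappa,H>0$ and $j\in\{1,2,3,4\}$. Then
\begin{equation}\label{worst}
\liminf_{t\to\infty}\ \sup_{\rho_0\in\B(\kappa,H)}d_j(t)>0\ .
\end{equation}
Moreover, for each positive function $\omega$ with $\omega(t)\to0$ as $t\to\infty$, there is $\rho_0\in\B(\kappa,H)$ for which $\limsup_{t\to\infty}d_j(t)/\omega(t)=\infty$.
\end{thm}

Relaxation therefore occurs at three speeds: $t^{-1}$ for the shape, $t^{-1/2}$ for the position, and $(\log t)^{-1/2}$ for the scale. In particular the logarithmic rate in (\ref{old}) was already the right one, and no power of $t$ bounds the distance to the limit.

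Densities in $\B(\kappa,H)$ have infinite second moment, and we say nothing about data outside these classes. For data with finite second moment the solution concentrates in infinite time \cite{GM,DPDMW}. In that regime Buseghin and Collot \cite{BC} recently obtained the rates $t^{-1+\e}$ for the shape and $t^{-1/2+\e}$ for the position, by a multiscale linear analysis. Other tails can produce solutions that oscillate among steady states \cite{LNY2}. A formula of the type (\ref{scale}) was found for equivariant harmonic map flows by Gustafson, Nakanishi and Tsai \cite{GNT}.

To explain the proof, note first that quadratic stability cannot give (\ref{rate}): it turns the optimal bound $\dH\le C/t$ into a distance of order $t^{-1/2}$. We use the stability theorems, following the scheme of \cite{CF}, only to reach a small neighborhood of the steady states. There we write $\rho=V(1+h)$, with $V=\sigma_{\mu(t),a(t)}$, and work with the Hessian $Q$ of $\F$ at $V$. The linearized flow has no spectral gap, but the bound on $\Hk$ provides a Nash inequality in its place. This gives $Q[h]\le Ct^{-1}$, and then $Q[\partial_t\rho/V]\le Ct^{-3}$. Hence (\ref{KS}) is almost an elliptic equation in the disc $|x|<\sqrt t$. We combine Kato's inequality with the virial weight $|x|^2$ to estimate that equation in $L^1$ with no logarithmic loss. Finally, (\ref{scale}) and (\ref{center}) come from two almost conserved moments.

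Several tools are borrowed. The form $Q$ and the coercivity of its dissipation are central to the blow-up analysis of Rapha\"el and Schweyer \cite{RS}. Truncated moments, and the approximation of the drift by that of a point mass, are used in \cite{DPDMW,BC}. The derivation of algebraic rates from relations among a distance, an energy and its dissipation is in the spirit of Otto and Westdickenberg \cite{OW}.

Section 2 contains the functional inequalities. In Section 3 we apply them to prove Theorems \ref{main} and \ref{sharp}.

\section{Inequalities near a steady state}

In this section $V=\sigma_p$, where $p=(\mu,a)$ lies in a fixed compact subset $P$ of $(0,\infty)\times\R^2$. Constants may depend on $P$. With $\jx=(1+|x|^2)^{1/2}$, the function $V$ is comparable to $\jx^{-4}$, and $|\nabla V|\le CV/\jx$. We set
$$
(f,g):=\int fg\,V\ ,\qquad \|f\|_V^2:=(f,f)\ ,\qquad \|f\|_X^2:=\|\nabla f\|_V^2+\|f/\jx\|_V^2\ .
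$$
The norms $\|\cdot\|_q$ refer to Lebesgue measure. We shall often use
\begin{equation}\label{triv}
\|Vf\|_1\le C\|f\|_V\ ,\qquad \|Vf\|_2\le C\min\{\|f\|_V,\|f\|_X\}\ ,\qquad\|\nabla(\sqrt Vf)\|_2\le C\|f\|_X\ .
\end{equation}

\subsection{From the plane to the sphere}

Let $y=(x-a)/\sqrt\mu$ and
$$
\xi=(\xi_1,\xi_2,\xi_3):=\frac{(2y_1,2y_2,|y|^2-1)}{1+|y|^2}\in S^2\ .
$$
In these coordinates $V\dd x$ is twice the area measure of $S^2$, and $\Delta=\frac12V\Delta_{S^2}$. Let $E_1$ be the span of $\xi_1,\xi_2,\xi_3$, which is also the span of the components of $\partial_p\log\sigma_p$. For $b\in E_1$ we write $|b|:=\sup_x|b(x)|$, and we note that
$$
|b(x)-b(\infty)|\le C|b|/\jx\ ,\qquad|\nabla b(x)|\le C|b|/\jx^2\ .
$$
Let $E$ be the orthogonal complement in $L^2(V)$ of $E_1$ and the constants.

For $h\in L^2(V)$ with $(h,1)=0$, define
$$
\Phi_h:=2(-\Delta_{S^2})^{-1}h\ ,\qquad \M h:=h-\Phi_h\ .
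$$
The function $\Phi_h$ has mean zero, belongs to $H^2(S^2)$, and differs from $G*(Vh)$ by a constant. The self-adjoint operator $\M$ multiplies spherical harmonics of degree $l\geq 1$ by $1-2/(l(l+1))$. Thus $\M=0$ on $E_1$, and $\frac23\le\M\le1$ on $E$.

\begin{defi}[Linearized energy and dissipation]
For $h\in E$ with $\|\nabla h\|_V<\infty$, set
$$
Q[h]:=(h,\M h)\ ,\qquad I[h]:=\|\nabla\M h\|_V^2\ .
$$
\end{defi}

\subsection{Controlling $h$ by its dissipation}

\begin{lm}\label{coer}
For all $h\in E$ with $\|\nabla h\|_V<\infty$,
$$
\|h\|_X+\|\M h\|_X+\|\Phi_h\|_V+\|\nabla\Phi_h\|_V\le C\sqrt{I[h]}\ .
$$
\end{lm}

\begin{proof}
After a translation and a dilation, $V=8\jx^{-4}$. Write $g=\M h$, $\Phi=\Phi_h$ and $I=I[h]$.

\step{Step 1: a Hardy-Poincar\'e inequality for $g$.}
Let $u$ be $g$ minus its average on the disc $B_2=\{|x|<2\}$. Since $\dv(x\jx^{-6})=(2-4|x|^2)\jx^{-8}$,
$$
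\int u^2(4|x|^2-2)\jx^{-8}=2\int u\,x\cdot\nabla u\,\jx^{-6}\le C\|u/\jx\|_V\sqrt I\ .
$$
Outside $B_2$ we have $4|x|^2-2\ge\jx^2$, and on $B_2$ the Poincar\'e inequality applies. Hence $\|u/\jx\|_V^2\le CI$. Now $\jx^{-2}=(1-\xi_3)/2$ and $g\in E$, so $g$ has mean zero for the weight $V\jx^{-2}$. Therefore $\|g/\jx\|_V\le\|u/\jx\|_V$, and $\|g\|_X^2\le CI$.

\step{Step 2: the potential.}
We have $\Phi=Sg$, where $S=2(-\Delta_{S^2}-2)^{-1}$ on $E$. This self-adjoint operator maps $E$ boundedly into $H^2(S^2)\subset C^{1/2}(S^2)$. So $w:=S\Phi$ satisfies $|w(x)-w(\infty)|\le C\|\Phi\|_V\jx^{-1/2}$. Since $(g,1)=0$,
$$
\|\Phi\|_V^2=(g,w-w(\infty))\le C\|\Phi\|_V\,\|g/\jx\|_V\,\|\jx^{1/2}\|_V\ .
$$
The last factor is finite. Thus $\|\Phi\|_V^2\le CI$, and also $\|h/\jx\|_V^2\le CI$ because $h=g+\Phi$. Finally, $-\Delta\Phi=Vh$ gives
$$
\|\nabla\Phi\|_V^2=\int V^2h\Phi+\frac12\int\Phi^2\Delta V\le CI\ ,
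$$
and this also bounds $\nabla h=\nabla g+\nabla\Phi$.
\end{proof}

\subsection{A Nash inequality, and the nonlinear terms}

We use the inequalities $\|u\|_2^2\le C\|u\|_1\|\nabla u\|_2$ of Nash and $\|u\|_4^2\le C\|u\|_2\|\nabla u\|_2$ of Ladyzhenskaya. Let $h,f\in E$. The HLS and H\"older inequalities give $\|\nabla\Phi_f\|_4^2\le C\|Vf\|_{4/3}^2\le C\|Vf\|_1\|Vf\|_2$. Applying Ladyzhenskaya's inequality to $\sqrt Vh$, and then (\ref{triv}) and Lemma \ref{coer}, we get
\begin{equation}\label{prod}
\|h\nabla\Phi_f\|_V^2\le C\|h\|_V\|h\|_X\|Vf\|_1\|Vf\|_2\le C\big(Q[h]\,I[h]\,Q[f]\,I[f]\big)^{1/2}\ .
\end{equation}

The entropy enters through the following observation. If $\Hk[\rho]\le H$, then
\begin{equation}\label{split}
\rho\le2\sigma_\kappa+r\ ,\qquad{\rm where}\quad r:=2(\sqrt\rho-\sqrt{\sigma_\kappa})^2\quad{\rm and}\quad\int\jx^2r\le CH\ .
\end{equation}

\begin{lm}\label{nash}
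Let $h\in E$ with $\|\nabla h\|_V<\infty$, and suppose that $\rho=V(1+h)$ is a density with $\Hk[\rho]\le H$. Set $m=\|Vh\|_1$. Then, with $C$ depending only on $P$, $\kappa$ and $H$,
\begin{align}
Q[h]&\le C\sqrt{I[h]}\ ,\label{n1}\\
\|h\nabla\Phi_h\|_V^2&\le Cm\,I[h]\ ,\label{n2}\\
\|h\jx^{-1/2}\|_V^2+|(h,\Phi_h)|&\le Cm^{1/4}\sqrt{I[h]}\ .\label{n3}
\end{align}
\end{lm}

\begin{proof}
By (\ref{split}), $|h|\le A+r/V$ for a constant $A$. Hence $u:=\sqrt V(|h|-A)_+$ satisfies $\|u\|_1\le C$ and $\|\nabla u\|_2\le C\|h\|_X$, and Nash's inequality gives $\|u\|_2^2\le C\|h\|_X$. For every $R>0$, splitting the plane at $\jx=R$ gives
$$
\int V\min\{|h|,A\}^2\le R^2\|h\|_X^2+CR^{-2}\ .
$$
Optimizing in $R$, we obtain $\|h\|_V^2\le C\|h\|_X$. By Lemma \ref{coer}, this proves (\ref{n1}). The first inequality in (\ref{prod}) then bounds the left side of (\ref{n2}) by $Cm\|h\|_V^2\|h\|_X\le Cm\,I[h]$.

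Nash's inequality for $Vh$ gives $\|Vh\|_2^2\le Cm\|h\|_X$. So, by H\"older's inequality,
$$
\|h\jx^{-1/2}\|_V^2\le C\|h\|_V^{3/2}\|Vh\|_2^{1/2}\le Cm^{1/4}\|h\|_X\ .
$$
The Green's function of $S^2$ is square integrable, so $\|\Phi_h\|_V\le Cm$. Together with Lemma \ref{coer}, this gives $\|\Phi_h\|_V\le Cm^{1/2}I[h]^{1/4}$. Since $\|h\|_V\le CI[h]^{1/4}$ and $m\le16\pi$, (\ref{n3}) follows.
\end{proof}

\subsection{Bounding $\|Vh\|_1$}

Splitting at $|x|=R$ and using the Cauchy-Schwarz inequality gives $\|Vh\|_1\le C\sqrt{I[h]\log R}+C\|h\|_V/R$. The next lemma removes the logarithm when $\M h$ solves an elliptic equation for
$$
L:=V^{-1}\dv(V\nabla\,\cdot\,)\ .
$$

\begin{lm}\label{L1}
Let $h\in E$ be smooth with $\|\nabla h\|_V<\infty$, and suppose that $L\M h=b+F_1+F_2$ with $b\in E_1$. Then for all $R\ge4$,
$$
\|Vh\|_1\le C\Sigma\ ,\qquad{\rm where}\quad \Sigma:=|b|+\sqrt{I[h]}+R^{-1}\|h\|_V+R\|F_1\|_V+\|\jx^2VF_2\|_1\ .
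$$
\end{lm}

\begin{proof}
Again take $V=8\jx^{-4}$ and $g=\M h$. Since $Lx_i=-2\xi_i$ and $L|x|^2=-4\xi_3$, there is a polynomial $q=\alpha\cdot x+\gamma|x|^2$ with $Lq=b$ and $|\alpha|+|\gamma|\le C|b|$. Put $z=g-q$.

\step{Step 1: we bound $z$ on $B_R$.}
By Kato's inequality, $L|z|\ge-|F_1|-|F_2|$ in the sense of distributions. Fix a smooth cut-off function $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and test with $\psi=|x|^2\chi(x/R)$. We have $|L\psi|\le C$ everywhere, and $L\psi=-4\xi_3\le-2$ on $B_R\setminus B_2$. Hence, with $\Omega:=B_2\cup(B_{2R}\setminus B_R)$,
$$
\int_{B_R}V|z|\le C\int_\Omega V|z|+C\int_{B_{2R}}|x|^2V(|F_1|+|F_2|)\ .
$$
The last integral is at most $C\Sigma$, because $\int_{B_{2R}}|x|^4V\le CR^2$. Since $\int_\Omega\jx^2V\le C$ uniformly in $R$, Lemma \ref{coer} gives
$$
\int_\Omega V|z|\le\int_\Omega V|g|+\int_\Omega V|q|\le C\|g\|_X+C|b|\le C\Sigma\ .
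$$
Thus $\int_{B_R}V|z|\le C\Sigma$.

\step{Step 2: we bound $q$ on $B_R$.}
We have $\int_{|x|>R}V|g|\le C\|h\|_V/R\le C\Sigma$. Since $\int Vg=0$, Step 1 yields
$$
|\gamma|\int_{B_R}|x|^2V=\Big|\int_{B_R}Vq\Big|\le\int_{|x|>R}V|g|+\int_{B_R}V|z|\le C\Sigma\ .
$$
As $|x|V$ is integrable, it follows that $\int_{B_R}V|q|\le C\Sigma$. Altogether, $\|Vg\|_1\le C\Sigma$. Finally, $\|V\Phi_h\|_1\le C\Sigma$ by Lemma \ref{coer}.
\end{proof}

\section{Application to the Keller-Segel equation}

From now on $\rho$ is a solution with $\rho_0\in\B(\kappa,H)$. Positive constants $C$ and $c$, and those implicit in $O(\cdot)$, depend only on $\kappa$ and $H$ unless stated otherwise.

\subsection{{\it A-priori} estimates}

We recall the basic properties of mild solutions \cite{Na,W}. The solution belongs to $C([0,\infty);L^1)$, conserves mass, and is smooth and positive for $t>0$. The quantity $t\|\rho(t)\|_\infty$ is bounded on bounded time intervals, and all derivatives of $\rho$ are bounded in $L^1\cap L^\infty$ on compact subintervals of $(0,\infty)$. For bounded $\psi\in C^2$ with bounded Hessian,
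\begin{equation}\label{weak}
\ddt\int\psi\rho=\LL[\psi]:=\int\rho\,\Delta\psi-\frac1{4\pi}\iint k_\psi(x,y)\rho(x)\rho(y)\dd x\dd y\ ,
\end{equation}
where
$$
k_\psi(x,y):=\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^2}\ .
$$
Because the mass is $8\pi$, $\LL$ vanishes on constants, on linear functions, and on $|x|^2$.

The next lemma is known; see \cite{BCC,LNY1}. We include a short proof that covers all of our data.

\begin{lm}\label{mono}
For all $t>0$, we have $\Hk[\rho(t)]+\int_0^t\D[\rho(s)]\dd s\le H$. Moreover, $\F[\rho(t)]$ is finite and non-increasing on $(0,\infty)$.
\end{lm}

\begin{proof}
Let $\psi_\e=(\sigma_\kappa+\e)^{-1/2}$ and
$$
\mathcal H^\e[\rho]:=\int\psi_\e\big(\sqrt{\rho+\e}-\sqrt{\sigma_\kappa+\e}\big)^2
=\int\big[\psi_\e(\rho-\sigma_\kappa)-2\sqrt{\rho+\e}+2\sqrt{\sigma_\kappa+\e}\,\big]\ .
$$
This functional is continuous on $L^1$, and $\mathcal H^\e\le\Hk$. Integrating by parts,
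$$
\ddt\mathcal H^\e[\rho]=\LL[\psi_\e]-8\int|\nabla(\rho+\e)^{1/4}|^2+\int\rho\,A_\e(\rho)\ ,\qquad
A_\e(s):=\int_0^s\frac{\tau\dd\tau}{2(\tau+\e)^{3/2}}\le\sqrt s\ .
$$
The Hessians of the $\psi_\e$ are uniformly bounded, and converge locally uniformly to that of $\sigma_\kappa^{-1/2}=(\kappa+|x|^2)/\sqrt{8\kappa}$. So $\LL[\psi_\e]\to0$ boundedly as $\e\to0$. Also, $\int\rho(s)^{3/2}=O(s^{-1/2})$ is integrable near $s=0$. Integrating in time and using Fatou's lemma, we obtain the first claim.

In particular, by (\ref{split}), $\rho(t)$ has a bounded first moment, and $\F[\rho(t)]$ is finite for $t>0$. Put $w=G*\rho$, $J=\nabla\rho-\rho\nabla w$ and $\theta_\e(s)=\int_0^s\log(\tau+\e)\dd\tau$. Then
$$
\ddt\int\Big[\theta_\e(\rho)-\frac12\rho w\Big]=-\int\frac{|J|^2}{\rho+\e}+\int\frac\e{\rho+\e}\,J\cdot\nabla w\ .
$$
On compact subintervals of $(0,\infty)$ the last term tends to $0$ by dominated convergence. This gives the second claim.
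\end{proof}

We record three consequences of Lemma \ref{mono} and (\ref{split}). First,
\begin{equation}\label{tail}
\int_{|x|>R}\rho(t)\le CR^{-2}\qquad\forall\,R>0,\ t\ge0\ ,
\end{equation}
so each moment of order less than $2$ is bounded. In particular, (\ref{weak}) extends to all $\psi$ with bounded gradient and Hessian. Hence $\int x\rho(t)=0$, and $\rho(t)\in\B(\kappa,H)$ for all $t$.

Second, suppose that $\psi\in C_c^\infty$ agrees on $B_R$ with a polynomial $q=\alpha\cdot x+\gamma|x|^2$. Then $\LL[\psi]=\LL[\psi-q]$, and $k_{\psi-q}$ vanishes on $B_R\times B_R$. By (\ref{tail}),
\begin{equation}\label{slow}
\Big|\int\psi\,(\rho(t)-\rho_0)\Big|\le C\,t\,R^{-2}\|D^2\psi\|_\infty\ .
\end{equation}

Third, fix $0<t_1<t_2$ and regard (\ref{KS}) as a linear equation with a smooth bounded drift. Interior estimates bound each space-time derivative $\partial^\alpha\rho(t,x)$, for $t\in[t_1,t_2]$, by a multiple of $\int_{t_1/2}^{t_2}\int_{B_1(x)}\rho$. By (\ref{split}), $\jx^2\rho$ is bounded in $L^1+L^2$. Therefore $\jx^2\partial^\alpha\rho$ is dominated on $[t_1,t_2]$ by a fixed $L^2$ function. This qualitative fact justifies the weighted energy identities below.

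\begin{lm}\label{param}
There are $\e_1>0$ and a compact set $P_0\subset(0,\infty)\times\R^2$ such that $p\in P_0$ whenever $\|\rho-\sigma_p\|_1\le\e_1$ for some $\rho\in\B(\kappa,H)$.
\end{lm}

\begin{proof}
The tail bound (\ref{tail}) holds throughout $\B(\kappa,H)$. So, for small $\e_1$, $\sigma_p$ gives mass at least $6\pi$ to a fixed disc, which bounds $\mu$ and $|a|$ from above. Next, let $B=B_1(a)$. Since $(\sqrt\rho-\sqrt{\sigma_\kappa})^2\ge\frac12\sigma_\kappa-\rho$,
$$
H\ge\frac12\int_{B_R\setminus B}\sqrt{\sigma_\kappa}-CR^2\int_{\R^2\setminus B}\rho\qquad\forall\,R\ge1\ .
$$
As $\sqrt{\sigma_\kappa}$ is bounded and not integrable, we may fix $R$, independently of $a$, so that the first term on the right exceeds $H+1$. Then $\int_{\R^2\setminus B}\rho\ge c$. Since $\int_{\R^2\setminus B}\sigma_p\le8\pi\mu$, this bounds $\mu$ from below if $\e_1<c/2$.
\end{proof}

\subsection{Reaching a neighborhood of the steady states}

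We need three published results. Let $v=\jx^{-1}$.

\begin{itemize}
\item[(a)] \cite[Theorem 1.1]{Ng}, in qualitative form. Suppose that $u_n\ge0$ satisfy $\|u_n\|_6=\|v\|_6$, $2\|\nabla u_n\|_2^2=\|u_n\|_4^4$ and $\|\nabla u_n\|_2^2\|u_n\|_4^4\to\pi\|v\|_6^6$. Then suitable translates of $u_n^2$ converge to $v^2$ in $L^2$.
\item[(b)] \cite[Theorem 3.7]{CF}. On a set of densities of mass $8\pi$ with bounded first moment and bounded $L^{3/2}$ norm, $|\F[\rho]-\F[\sigma]|\le C\|\rho-\sigma\|_1^{1/2}$, where $C$ depends only on the bounds.
\item[(c)] \cite[Theorem 1.3]{C}. For densities of mass $8\pi$ with finite logarithmic moment, $\inf_p\|\rho-\sigma_p\|_1^2\le C\dH[\rho]$, where $C$ is universal.
\end{itemize}

\begin{prop}\label{enter}
For each $\e>0$ there is $T_\e$, depending only on $\e$, $\kappa$ and $H$, such that $\inf_p\|\rho(t)-\sigma_p\|_1<\e$ for all $t\ge T_\e$.
\end{prop}

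\begin{proof}
By Lemma \ref{mono}, for each $T>0$ there is $s\in(0,T)$ with $\D[\rho(s)]\le H/T$. In view of (c) and the monotonicity of $\F$, it suffices to show that $\dH[\rho_n]\to0$ whenever $\rho_n\in\B(\kappa,H)$ and $\D[\rho_n]\to0$.

By (\ref{tail}) and H\"older's inequality, $\|\rho_n\|_{3/2}\ge c$. So the ratio of the two sides of the GNS inequality for $\rho_n^{1/4}$ tends to $1$. After multiplying $\rho_n^{1/4}$ by a constant and dilating it, we may apply (a). Since $\rho_n$ has mass $8\pi$, undoing these operations gives parameters $p_n$ with
$$
\|\rho_n-\sigma_{p_n}\|_1\to0\qquad{\rm and}\qquad\|\rho_n\|_{3/2}/\|\sigma_{p_n}\|_{3/2}\to1\ .
$$
By Lemma \ref{param}, $p_n\in P_0$ for large $n$. Thus $\|\rho_n\|_{3/2}$ is bounded, and (b) applies.
\end{proof}

\subsection{The rate $1/t$: proof of (\ref{rate})}\label{sect:rate}

Fix a compact neighborhood $P$ of $P_0$ in $(0,\infty)\times\R^2$. On $P$, the distance $\|\sigma_p-\sigma_{p'}\|_1$ is comparable to $|p-p'|$. Let $\e$ be small, depending only on $\kappa$ and $H$, and let $t\ge T_\e$.

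\step{Step 1: choice of the parameters.}
Choose $p_0\in P_0$ with $\|\rho(t)-\sigma_{p_0}\|_1<\e$, and consider the equation
\begin{equation}\label{orth}
\int\rho(t)\,\partial_p\log\sigma_p=0\ .
\end{equation}
If $\rho(t)$ is replaced by $\sigma_{p_0}$, then $p_0$ is a solution. The differential in $p$ at that point is minus the Gram matrix of $\partial_p\log\sigma_p$ in $L^2(\sigma_{p_0})$, which is invertible. All $p$-derivatives of $\log\sigma_p$ are bounded in $x$. So, by the implicit function theorem, (\ref{orth}) has a unique solution $p(t)=(\mu(t),a(t))$ in a ball of fixed radius around $p_0$, and $|p(t)-p_0|\le C\e$. By uniqueness, $p(t)$ does not depend on the choice of $p_0$, and it is of class $C^1$ in $t$.

Let $V=\sigma_{p(t)}$, and use the notation of Section 2 for this $V$. We write
$$
\rho=V(1+h)\ ,\qquad \partial_t\rho=V(b+f)\ ,\qquad\partial_tV=V\beta\ ,
$$
with $h,f\in E$ and $b,\beta\in E_1$. Here $h\in E$ because of (\ref{orth}). We have $\|Vh\|_1\le C\e$ and $\beta(\infty)=\dot\mu/\mu$. Set
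$$
Q=Q[h]\ ,\qquad I=I[h]\ ,\qquad K=Q[f]\ ,\qquad Y=I[f]\ .
$$
Since $\nabla G*V=\nabla\log V$, equation (\ref{KS}) reads
\begin{equation}\label{eqh}
\partial_t\rho=\dv(Vj)\ ,\qquad j:=\nabla\M h-h\nabla\Phi_h\ .
\end{equation}
By (\ref{n2}), $\|h\nabla\Phi_h\|_V\le\frac14\sqrt I$ if $\e$ is small. Hence
\begin{equation}\label{j}
\|j\|_V\le2\sqrt I\qquad{\rm and}\qquad(j,\nabla\M h)\ge\tfrac34I\ .
\end{equation}
Now $(b,\xi_i)=-(j,\nabla\xi_i)$. Differentiating (\ref{orth}) in time gives $|\dot p|\le C|b|$, by the invertibility just used. Therefore
\begin{equation}\label{mod}
|b|+|\beta|\le C\sqrt I\ .
\end{equation}

\step{Step 2: we show that $Q\le C/t$.}
We have $Q=\int(\rho-V)^2/V-\int(\rho-V)\,G*(\rho-V)$. Since $(\beta,\M h)=0$, differentiation gives
$$
\dot Q=-2(j,\nabla\M h)-(\beta,h^2)\ .
$$
The last term need not be small compared with $I$, but its main part disappears if we multiply $Q$ by $\mu$. Indeed, $Q=(1,h^2)-(h,\Phi_h)$, so that
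$$
\frac1\mu\ddt(\mu Q)=-2(j,\nabla\M h)-(\beta-\beta(\infty),h^2)-\beta(\infty)(h,\Phi_h)\ .
$$
By (\ref{j}), (\ref{mod}) and (\ref{n3}), the right side is at most $-\frac32I+C\e^{1/4}I$. We now fix $\e$ so that this is at most $-I$. Then (\ref{n1}) gives $\ddt(\mu Q)\le-c(\mu Q)^2$. Whatever the value of $Q$ at time $T_\e$, it follows that
\begin{equation}\label{Qt}
Q(t)\le C/t\qquad\forall\,t\ge2T_\e\ .
\end{equation}

\step{Step 3: algebraic relations.}
Testing (\ref{eqh}) with $\M f$ and with $\M h$, and using (\ref{j}), we find
$$
K=-(j,\nabla\M f)\le2\sqrt{IY}\ ,\qquad \tfrac34I\le-(f,\M h)\le\sqrt{QK}\ .
$$
Consequently,
\begin{equation}\label{alg}
K\le2\sqrt{IY}\ ,\qquad I\le2\sqrt{QK}\ ,\qquad K^{3/2}\le8\sqrt Q\,Y\ ,\qquad KI\le16\,QY\ .
\end{equation}

\step{Step 4: we show that $K\le C/t^3$.}
Differentiating (\ref{KS}) in time, and using $\Phi_b=b$, we get
$$
\partial_t^2\rho=\dv\big(V(\nabla\M f-N)\big)\ ,\qquad N:=(b+f)\nabla\Phi_h+h\nabla(b+\Phi_f)\ .
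$$
Since $\M b=0$, we have $K=\int(\partial_t\rho)^2/V-\int\partial_t\rho\;G*\partial_t\rho$. Thus
\begin{equation}\label{Kdot}
\dot K=-2Y+2(N,\nabla\M f)-(\beta,(b+f)^2)\ .
\end{equation}
By (\ref{mod}) and Lemma \ref{coer}, $\|b\nabla\Phi_h\|_V+\|h\nabla b\|_V\le CI$. By (\ref{prod}) and (\ref{alg}),
$$
\|f\nabla\Phi_h\|_V^2+\|h\nabla\Phi_f\|_V^2\le C\sqrt{QIKY}\le CQY\ .
$$
So $\|N\|_V\le C(I+\sqrt{QY})$.

We expand the last term of (\ref{Kdot}) into three parts. First, $(\beta,b^2)=0$, because $\beta b^2$ is odd on the sphere. Second, since $(f,1)=0$, Lemma \ref{coer} gives
$$
|(\beta b,f)|=|(\beta b-(\beta b)(\infty),f)|\le CI\int V|f|/\jx\le CI\sqrt Y\ .
$$
Third, $|(\beta,f^2)|\le C\sqrt I\,K\le CI\sqrt Y$ by (\ref{alg}). Altogether,
$$
\dot K\le-2Y+C\sqrt Q\,Y+CI\sqrt Y\ .
$$
By (\ref{Qt}), after a time depending only on $\kappa$ and $H$ the right side is at most $-Y+CI^2$. For large $t$, (\ref{Qt}) and (\ref{alg}) then give
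$$
\dot K\le-c\sqrt t\,K^{3/2}+\frac CtK\qquad{\rm on}\ [t/2,t]\ .
$$
The last term is removed by an integrating factor that is bounded above and below on this interval. Integrating, and using (\ref{alg}) once more, we conclude that
\begin{equation}\label{Kt}
K(t)\le Ct^{-3}\qquad{\rm and}\qquad I(t)\le Ct^{-2}\ .
\end{equation}

\step{Step 5: the $L^1$ norm and the deficit.}
By (\ref{eqh}), $L\M h=b+f+F_2$, where
$$
VF_2=\dv(Vh\nabla\Phi_h)=\nabla(Vh)\cdot\nabla\Phi_h-(Vh)^2\ .
$$
We have $\|\jx^2\nabla(Vh)\|_2\le C\|h\|_X$ and $\|\nabla\Phi_h\|_2^2=(h,\Phi_h)\le\|h\|_V^2$. Hence
$$
\|\jx^2VF_2\|_1\le C\|h\|_X\|h\|_V\le Ct^{-3/2}\ .
$$
We apply Lemma \ref{L1} with $F_1=f$ and $R=\sqrt t$. By (\ref{mod}), (\ref{Qt}) and (\ref{Kt}), each term of $\Sigma$ is $O(1/t)$. So $\|\rho(t)-V\|_1\le C/t$.

Finally, since $G*V-\log V$ is constant and $\F[V]=\F[\sigma_1]$,
\begin{equation}\label{deficit}
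\dH[\rho]=\int\rho\log\frac\rho V-\frac12(h,\Phi_h)\ .
\end{equation}
The integral is at most $\int V(1+h)h=\|h\|_V^2\le C/t$, and $(h,\Phi_h)\ge0$. This proves (\ref{rate}). \qed

\subsection{Controlling the scale and the translation}

We now complete the proof of Theorem \ref{main}. Let $t$ be large and $V=\sigma_{p(t)}$.

\medskip
\noindent{\it Proof of (\ref{scale}):}
Let $\psi=|x|^2\chi(x/\sqrt t)$, with $\chi$ as in Lemma \ref{L1}. By (\ref{rate}), (\ref{slow}) and (\ref{tail}), in that order,
$$
\int\psi V=\int\psi\rho(t)+O(1)=\int\psi\rho_0+O(1)=\int_{|x|<\sqrt t}|x|^2\rho_0+O(1)\ .
$$
Since $V=8\mu(t)|x|^{-4}+O(|x|^{-5})$ at infinity, the left side equals $8\pi\mu(t)\log t+O(1)$. \qed

\medskip
\noindent{\it Proof of (\ref{center}):}
We treat the first coordinate; the second is identical.

\step{Step 1: a test function.}
By Euler's integral formula, (\ref{Theta}) is a multiple of $z^\varphi\,{}_1F_1(\varphi;2\varphi;-z)$. Since $\varphi(\varphi-1)=1$, Kummer's equation becomes $z^2(\Theta''+\Theta')=\Theta$. The expansions of ${}_1F_1$ at $0$ and at infinity give
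$$
\Theta+|z\Theta'|+|z^2\Theta''|\le C\min\{1,z^\varphi\}\ ,\qquad0\le1-\Theta\le C/z\ .
$$
Let $\psi_\tau(x)=x_1\Theta(|x|^2/4\tau)$. This function has bounded gradient and Hessian, and a direct computation shows that
\begin{equation}\label{adj}
\partial_\tau\psi_\tau=\Delta\psi_\tau-\frac{4\,x\cdot\nabla\psi_\tau}{|x|^2}\ ,\qquad
|\nabla\psi_\tau|+|x||D^2\psi_\tau|\le C\tau^{-\varphi}|x|^{2\varphi}\ .
\end{equation}
Summing (\ref{tail}) over dyadic annuli, we also get
\begin{equation}\label{dy}
\int\big(|\psi_\tau|+\tau|\partial_\tau\psi_\tau|\big)\rho_0\le C\tau^{-1/2}\ .
\end{equation}

\step{Step 2: an almost conserved moment.}
Fix $\tau_0\in[1,t]$. For $s\in[0,t]$, let $\tau=\tau_0+t-s$ and $k=k_{\psi_\tau}$. Note that $k(x,0)=x\cdot\nabla\psi_\tau/|x|^2$. By (\ref{weak}) and (\ref{adj}), and because the mass is $8\pi$,
$$
\frac{{\rm d}}{{\rm d}s}\int\psi_\tau\rho(s)=-\frac1{4\pi}\iint\big[k(x,y)-k(x,0)-k(0,y)\big]\rho(s,x)\rho(s,y)\dd x\dd y\ .
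$$
The bracket is symmetric in $x$ and $y$. We claim that for $|y|\le|x|$ its modulus is at most $C\tau^{-\varphi}|x|^{2\varphi-2}|y|$. By (\ref{adj}), this bound holds for $k(0,y)$. If $|y|\le|x|/2$, it holds for $k(x,y)-k(x,0)$, because $|\nabla_yk|\le C\tau^{-\varphi}|x|^{2\varphi-2}$ in that region. If $|y|>|x|/2$, we bound $k(x,y)$ and $k(x,0)$ separately by the supremum of $|D^2\psi_\tau|$ on $B_{|x|}$. This proves the claim.

Since $2\varphi-2<2$, the moments that appear are bounded. Integrating in $s$,
\begin{equation}\label{almost}
\int\psi_{\tau_0}\rho(t)=\int\psi_{t+\tau_0}\rho_0+O(\tau_0^{1-\varphi})\ .
\end{equation}

\step{Step 3: optimizing in $\tau_0$.}
We have $\int x_1\rho(t)=0$ and $|x_1-\psi_{\tau_0}|\le C\sqrt{\tau_0}$. So, by (\ref{rate}),
$$
\int\psi_{\tau_0}\rho(t)=\int(\psi_{\tau_0}-x_1)V+O(\sqrt{\tau_0}/t)=-8\pi a_1(t)+\int\psi_{\tau_0}V+O(\sqrt{\tau_0}/t)\ .
$$
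Since $\psi_{\tau_0}$ is odd and $|V-\sigma_{\mu(t)}|\le C\jx^{-5}$, the remaining integral is $O(1/\tau_0)$. By (\ref{dy}), replacing $\psi_{t+\tau_0}$ by $\psi_t$ in (\ref{almost}) costs $O(\tau_0t^{-3/2})$. Therefore
$$
\Big|8\pi a_1(t)+\int\psi_t\rho_0\Big|\le C\big(\tau_0^{1-\varphi}+\sqrt{\tau_0}/t\big)\ .
$$
The choice $\tau_0=t^{2/\sqrt5}$ gives (\ref{center}). \qed

\medskip
\noindent{\it Proof of (\ref{rate2}):}
Since $1-1/\sqrt5>1/2$, (\ref{center}) and (\ref{dy}) give $|a(t)|\le Ct^{-1/2}$. Next,
$$
|\rho_0-\sigma_\kappa|\le(\sqrt{\rho_0}-\sqrt{\sigma_\kappa})^2+2\sqrt{\sigma_\kappa}\,|\sqrt{\rho_0}-\sqrt{\sigma_\kappa}|\ ,
$$
so the Cauchy-Schwarz inequality yields $\int_{|x|<\sqrt t}|x|^2|\rho_0-\sigma_\kappa|\le C\sqrt{\log t}$. We may write (\ref{scale}) as
\begin{equation}\label{scale2}
8\pi(\mu(t)-\kappa)\log t=\int_{|x|<\sqrt t}|x|^2(\rho_0-\sigma_\kappa)+O(1)\ .
\end{equation}
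Hence $|\mu(t)-\kappa|\le C(\log t)^{-1/2}$, and both bounds follow from (\ref{rate}). \qed

\subsection{Optimality of the rates: proof of Theorem \ref{sharp}}

Let $\eta_n=2^{-n}\eta$ with $\eta>0$ small, and let $t_1<t_2<\cdots$ be large times. We consider
$$
\rho_0=\sigma_\kappa\Big(1+\ell\,1_{B_1}+\sum_{n\ge1}\eta_n\phi_n\Big)\ .
$$
The functions $\phi_n$, chosen below in terms of $t_n$, satisfy $|\phi_n|\le1$ and $\int\sqrt{\sigma_\kappa}\,\phi_n^2\le C$. Their supports are disjoint and lie outside $B_1$ if the $t_n$ grow fast enough. The affine function $\ell$ is chosen so that $\int\rho_0=8\pi$ and $\int x\rho_0=0$; then $|\ell|\le C\eta$ on $B_1$. Since $(\sqrt{1+s}-1)^2\le s^2$, we have $\Hk[\rho_0]\le C\eta^2$. We fix $\eta$ so small that $\rho_0\in\B(\kappa,H)$.

For each $j$ we shall choose the $\phi_n$ so that
\begin{equation}\label{goal}
d_j(t_n)\ge c\,\eta_n^3\qquad\mbox{as soon as $t_n$ exceeds a threshold depending only on $\eta_n$, $\kappa$ and $H$.}
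\end{equation}
This proves the theorem. Indeed, (\ref{worst}) follows by taking $t_1=t$ arbitrary and large, and the second statement follows by requiring in addition that $\omega(t_n)\le\eta_n^4$. By Lemma \ref{param}, the infima in $d_2$ and $d_3$ may be restricted to $P$. We write $\theta$ for the polar angle.

\step{The cases $j=1,2$.}
Fix a nonzero $\zeta\in C_c^\infty((1,2))$ with $0\le\zeta\le1$, and let
$$
\phi_n=\zeta(|x|/R_n)\cos2\theta\ ,\qquad R_n^2=\Lambda t_n/\eta_n\ .
$$
Then $\int\phi_n\rho_0=\eta_n\int\phi_n^2\sigma_\kappa\ge c\,\eta_nR_n^{-2}$. By (\ref{slow}) with $q=0$, this integral changes by at most $Ct_nR_n^{-4}=C\Lambda^{-1}\eta_nR_n^{-2}$ up to time $t_n$. Also, $\int\phi_n\sigma_{\mu,a}=\int\phi_n(\sigma_{\mu,a}-\sigma_\mu)=O(R_n^{-3})$ on $P$. We fix $\Lambda$ large, depending only on $\kappa$ and $H$. For large $t_n$ we then have
$$
\int\phi_n(\rho(t_n)-\sigma_p)\ge c\,\eta_nR_n^{-2}\qquad\forall\,p\in P\ .
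$$
This gives $d_2(t_n)\ge c\,\eta_n^2$.

Now take $\sigma_p=V=\sigma_{p(t_n)}$. By the Cauchy-Schwarz inequality and (\ref{tail}), the left side is at most $CR_n^{-1}\|\sqrt{\rho(t_n)}-\sqrt V\|_2$. Therefore, at time $t_n$,
$$
\int\rho\log\frac\rho V\ge\|\sqrt\rho-\sqrt V\|_2^2\ge c\,\eta_n^2R_n^{-2}\ge c\,\eta_n^3/t_n\ .
$$
By Lemma \ref{coer}, (\ref{Qt}) and (\ref{Kt}), $(h,\Phi_h)\le C\sqrt{QI}\le Ct_n^{-3/2}$. So (\ref{deficit}) gives (\ref{goal}) for $j=1$.

\step{The case $j=3$.}
Let $\phi_n=\cos\theta$ on $\{\sqrt{t_n}<|x|<2\sqrt{t_n}\}$, and $\phi_n=0$ elsewhere. Consider $\int x_1\Theta(|x|^2/4t_n)\rho_0$. The radial part $\sigma_\kappa$ contributes nothing, and $\ell$ contributes $O(t_n^{-\varphi})$. Every term of the series contributes a non-negative amount, and the $n$th contributes at least $c\,\eta_nt_n^{-1/2}$. By (\ref{center}), $|a(t_n)|\ge c\,\eta_nt_n^{-1/2}$ for large $t_n$. By (\ref{rate}), $\|\rho(t_n)-\sigma_\mu\|_1\ge c|a(t_n)|-C/t_n$ whenever $(\mu,0)\in P$. Hence $d_3(t_n)\ge c\,\eta_n$.

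\step{The case $j=4$.}
Let $\phi_n=(\log t_n)^{-1/2}$ on $\{t_n^{1/4}<|x|<t_n^{1/2}\}$, and $\phi_n=0$ elsewhere. At time $t_n$, the right side of (\ref{scale2}) is at least $c\,\eta_n\sqrt{\log t_n}-C$. Thus $\mu(t_n)-\kappa\ge c\,\eta_n(\log t_n)^{-1/2}$ for large $t_n$, and (\ref{rate}) gives $d_4(t_n)\ge c\,\eta_n$. \qed

\end{document}
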